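\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}

\begin{document}
\title{Tight bounds for multiple string matching in compact space\\ in the Word-RAM model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the following problem on a RAM with words of $w$ bits. We preprocess $d$ patterns of total length $m$ over an alphabet of size $\sigma$, the shortest having length $y$. A query gives a packed text of length $n$ and asks for the $\occ$ occurrences of the patterns in it. Belazzougui obtained worst-case time $O(n(\frac{\log d+\log y+\log\log m}{y}+\frac{\log\sigma}{w})+\occ)$ with $O(m\log m)$ bits, and asked whether any speedup over the Aho-Corasick automaton is possible with $O(m\log\sigma)$ bits. We give a data structure of $O(m\log\sigma)$ bits with worst-case query time
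\[
O\Bigl(n\Bigl(\frac{1+\log_w d}{y+\log_\sigma m}+\frac{\log\sigma}{w}\Bigr)+\occ\Bigr).
\]
We then prove a cell-probe lower bound, for texts of length up to $yd^{1-\epsilon}$, which shows that the term $\log_w d$ cannot be removed. When the word length is logarithmic in the available space, we determine the optimal query time on such texts for every number of patterns, minimal length, alphabet size and space bound.
\end{abstract}

\section{Introduction}
In multiple string matching, or dictionary matching, a set $S$ of $d$ patterns of total length $m$ over an alphabet of size $\sigma$ is given in advance. We must then list the $\occ$ occurrences of these patterns in any text $T$ of length $n$. The Aho-Corasick automaton~\cite{AC75} (AC for short) does so in time $O(n+\occ)$ with $O(m\log m)$ bits.

The word RAM allows two kinds of improvement. The first is in space. The automaton can be encoded in $O(m\log\sigma)$ bits, which is proportional to the size of the patterns, with no loss in time~\cite{B10,KS19}. These encodings still process one character per step. The second is in time. A packed text occupies about $n\frac{\log\sigma}{w}$ words, so one may hope for time $O(n\frac{\log\sigma}{w}+\occ)$. Fredriksson~\cite{F02} and Bille~\cite{Bi11} obtained speedups from precomputed tables. For one pattern, Ben-Kiki et al.~\cite{BK14} reached the optimal time with the help of two specialized instructions.

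For several patterns, the best worst-case bound that we know of is due to Belazzougui~\cite[Theorem~1]{B12}. If the shortest pattern has length $y$, he uses $O(m\log m)$ bits and time
\begin{equation}\label{eq:old}
O\Bigl(n\Bigl(\frac{\log d+\log y+\log\log m}{y}+\frac{\log\sigma}{w}\Bigr)+\occ\Bigr).
\end{equation}
That paper asks whether the AC automaton can be accelerated within $O(m\log\sigma)$ bits. The paper~\cite{B10} asks whether the time can even be lowered to $O(n\frac{\log\sigma}{w}+\occ)$. The answer to the first question is yes, and the answer to the second is in general no. We prove three results:
\begin{enumerate}
\item With $O(m\log\sigma)$ bits, the first fraction in~\eqref{eq:old} can be replaced by $\frac{1+\log_w d}{y+\log_\sigma m}$. This holds for every word length.
\item With $s\ge m\log\sigma$ bits and $w=\Theta(\log s)$, the base $w$ of the logarithm can be raised to $ws/d$.
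\item A lower bound matches the second result. It also matches the first when $d$ is at least a fixed power of $w$, the average pattern length is polynomial in $w$, and $\sigma\le w$. It concerns texts that are shorter than the dictionary.
\end{enumerate}

From~\cite{B12} we keep the idea of simulating the automaton by blocks, with 1D stabbing for transitions and 2D stabbing for occurrences. Faster search structures~\cite{FW93,SJ05} would already improve the time of that solution, but it stores an entry for every position of every pattern. We store entries only at sampled positions. The sampling is in the tradition of minimizers~\cite{SWA03} and synchronizing sets~\cite{KRRW15,KK19}. Kempa and Kociumaka~\cite{KK25} used such a sampling to reduce offline dictionary matching to prefix-suffix queries, and our treatment of periodic strings through run ends and canonical rotations is standard in that line of work (see also~\cite{CKPR21}). Table lookups find samples only about $\log_\sigma m$ characters at a time. The new point is to find them, and to advance the automaton between them, at the scale of $y$ and for any $w$.

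The lower bound uses P\u{a}tra\c{s}cu's butterfly instances~\cite{P11}. We analyze them by counting certificates, in the spirit of~\cite{MNSW98,WY14}, because a single text contains many butterfly queries which the algorithm may solve together.

Our results are theoretical. We have optimized neither the constants nor the preprocessing time.

\section{Outline of the results}
\subsection{Problem definition, notation and preliminaries}
The set $S$ has at most $d$ distinct patterns, each of length at least $y\ge1$, of total length at most $m$, where $dy\le m$. As in~\cite{B12} we assume $2\le\sigma\le m$, and we take $\sigma$ to be a power of two. Strings are packed with $\log\sigma$ bits per character. An occurrence is reported as a pattern number and a starting position.

We write $s\ge m\log\sigma$ for the available space in bits, and assume $w\ge\log(n+s)$. The word length may be arbitrarily larger than that. Arithmetic operations (including multiplication and division), shifts and Boolean operations take constant time. We do not count $O(1)$ word constants that depend only on $w$, and we omit an additive constant from the query times of the theorems. Logarithms are in base two unless a base is shown.

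Positions start at $0$. The fragment $X[i..j)$ consists of the characters $i,\dots,j-1$ of $X$, and is clipped if it extends beyond $X$. The \emph{suffix order} on strings is the lexicographic order of their reversals. Finally we put
\[
\Phi=\min\Bigl\{1,\ \frac{\log d}{(y+\log_\sigma d)\,\log(ws/d)}\Bigr\}.
\]

\subsection{Results}
Our main result improves both the time and the space of~\eqref{eq:old}.
\begin{theorem}\label{thm:main}
There is a data structure of $O(m\log\sigma)$ bits which finds all occurrences of the patterns of $S$ in any text of length $n$ in worst-case time
\[
O\Bigl(n\Bigl(\frac{1+\log_w d}{y+\log_\sigma m}+\frac{\log\sigma}{w}\Bigr)+\occ\Bigr).
\]
\end{theorem}
Three special cases follow by substitution.
\begin{corollary}\label{cor:main}
With $O(m\log\sigma)$ bits, the query time is
\begin{itemize}
\item $O(n(\frac1y+\frac{\log\sigma}{w})+\occ)$ if $d\le w^{O(1)}$;
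\item $O(n\frac{\log\sigma}{w}+\occ)$ if $y\ge(1+\log_w d)\frac{w}{\log\sigma}$;
\item $O(n/\log_\sigma w+\occ)$ for all pattern lengths if $w\le m$.
\end{itemize}
\end{corollary}
The first bound was obtained in~\cite{B12} for a single pattern. The second was obtained there for $y\ge(\log d+\log w)\frac{w}{\log\sigma}$. For the usual word length we have a full trade-off.
\begin{theorem}\label{thm:trade}
If $s\ge m\log\sigma$ and $w=\Theta(\log s)$, there is a data structure of $O(s)$ bits with worst-case query time $O(n(\Phi+\frac{\log\sigma}{w})+\occ)$.
\end{theorem}
Since $\Phi\le\log\sigma/\log(ws/d)$, this gives optimal time in compact space whenever the patterns are long on average, however short some of them are.
\begin{corollary}
If $w=\Theta(\log m)$ and $d\le m^{1-\epsilon}$ for a constant $\epsilon>0$, then $O(m\log\sigma)$ bits suffice for query time $O(n\frac{\log\sigma}{w}+\occ)$.
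\end{corollary}
The lower bound counts only the words of the data structure that a query reads. Access to the text and all computation are free.
\begin{theorem}\label{thm:lower}
For every $\epsilon\in(0,1)$ there are constants $c,C>0$ with the following property. Let $w^C\le d\le s\le 2^w$ and $C(y+\log d)\le n\le yd^{1-\epsilon}$. Suppose that a data structure of $s$ words decides whether some pattern occurs in the text, for every set of at most $d$ patterns of length at least $y$ and total length at most $dy$. Then for some such set, and some text of length $n$ with no occurrence, the query reads at least $cn\Phi$ words. The same holds in expectation for zero-error randomized data structures.
\end{theorem}
As in~\cite{B12}, we regard $n\frac{\log\sigma}{w}+\occ$ as the cost of reading the text and writing the answer.
\begin{corollary}\label{cor:tight}
For $n$ in the range of Theorem~\ref{thm:lower}, the optimal query time with $O(s)$ bits is $\Theta(n(\Phi+\frac{\log\sigma}{w})+\occ)$ in each of the following cases:
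\begin{enumerate}
\item $w=\Theta(\log s)$;
\item $w$ is arbitrary, $d\ge w^C$ and $s\le dw^{O(1)}$.
\end{enumerate}
\end{corollary}
In the second case, if $\log\sigma=o(w)$, the minimal length required for optimal time in Corollary~\ref{cor:main} is therefore best possible up to a constant factor. Some restriction on $n$ is unavoidable in Theorem~\ref{thm:lower}, since $O(m\frac{\log\sigma}{w})$ probes suffice to read all the patterns.

\section{Components}
A word may be much longer than $\log m$ bits, so we cannot afford one word per stored item. This section gives versions of known tools whose size is measured in bits. Every data structure has access to the packed concatenation of the patterns, so a fragment of a pattern is described by $O(\log m)$ bits.

\subsection{Bit parallel string processing}
In constant time we can find the most or least significant set bit of a word, and compare a number with all the fields packed in a word~\cite{FW93}. Hence a common prefix or suffix of length $L$ of two fragments is found in time $O(1+L\frac{\log\sigma}{w})$. Comparing a string with a shift of itself, we can likewise extend a periodic fragment by $L$ characters in this time.

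A string of $u\le w^{1/3}$ bits can be reversed in constant time. One multiplication makes $u$ copies at distance $u+3$. We keep bit $u-1-j$ of copy $j$, shift right by $u-1$, and reduce modulo $2^{u+1}-1$.

\subsection{Data structure components}
\begin{lemma}\label{lem:hash}
A set of $N=O(m)$ fragments of the patterns, each with a value of $O(\log m)$ bits, can be stored in $O(N\log m)$ bits. Given $Q$, we can test membership and return the value in time $O(1+|Q|\frac{\log\sigma}{w})$.
\end{lemma}
\begin{proof}
Read each string as an integer with a leading $1$. The product of the pairwise differences has $m^{O(1)}$ prime factors, so the integers are distinct modulo some prime of $O(\log m)$ bits. Store the residues by perfect hashing~\cite{FKS84}. A query computes the residue of $Q$ word by word and compares $Q$ with the one candidate.
\end{proof}

The remaining components store $N$ items and come in two versions. The \emph{compact} version has the stated size, and in its time bound
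\[
t=1+\log_w N .
\]
The \emph{fast} version is needed only for Theorem~\ref{thm:trade}. It has a parameter $F\ge2$, occupies $NFw^{O(1)}$ bits, and has $t=1+w/\log F$.

We will search in both prefixes and suffixes of packed strings, so the next lemma allows both reading directions.
\begin{lemma}\label{lem:rank}
Consider $N$ keys of $u=O(w)$ bits, ordered lexicographically from the most significant bit or from the least significant bit. With $O(Nu)$ bits we can find the rank of a query key in time $O(t)$.
\end{lemma}
\begin{proof}
The fast version is a trie that consumes $\lfloor\log F\rfloor$ bits per level and stores a rank in each empty child slot.

The compact version is a static B-tree. It suffices to search $k=w^{\Omega(1)}$ keys in constant time with $O(u)$ bits per key. If $u\le w^{1/3}$, we take $k=\lceil\sqrt w\rceil$, reverse the query if necessary, and compare it with all the keys in parallel.

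Otherwise we take $k=\lceil u^{1/5}\rceil$ and use a fusion node with blind search~\cite{FW93,FG99}. The Patricia trie of the keys branches on fewer than $k$ bit positions. By~\cite{FW93}, a mask and a multiplier of $O(u)$ bits move these bits of the query to known places in a field of $O(k^4)$ bits. Exactly one leaf agrees with the query at all the branching positions of its own path. We find it by testing $k$ copies of the field in parallel. This leaf has a longest common prefix with the query, and we compute the length of that prefix.

Unless the query equals the leaf, a parallel comparison with the depths on the path gives the highest node deeper than this length. The query comes immediately before or immediately after all the leaves below that node, according to its first mismatching bit. The depths and leaf ranges take $O(k\log u)=O(u)$ bits per leaf. No step depends on the reading direction.
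\end{proof}
This solves the \emph{1D stabbing} problem within the same bounds: among $N$ intervals that are pairwise nested or disjoint, find the innermost one containing a point. Indeed, the endpoints cut the universe into $O(N)$ pieces on which the answer is constant.

\begin{lemma}\label{lem:prefix}
Let $r\log\sigma=\Omega(\log m)$. A set of $N=O(m)$ fragments of the patterns, including the empty string, can be stored in $O(Nr\log\sigma)$ bits. The longest of them that is a prefix of a given string $Q$ is found in time $O(t+|Q|(\frac1r+\frac{\log\sigma}{w}))$. The same holds for suffixes.
\end{lemma}
\begin{proof}
Cut strings into chunks of $c=\min\{r,\lfloor w/\log\sigma\rfloor\}$ characters. A chunk has $W=c\log\sigma=\Omega(\log m)$ bits. Write each stored string as a sequence of whole chunks followed by a remainder shorter than $c$. Build the compacted trie of the chunk sequences, with a node for each sequence. Edge labels are pointers into the patterns, and children are found by perfect hashing on pairs (node, first chunk). This takes $O(NW)$ bits.

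In time $O(1+|Q|/c)$ we reach the deepest node $v$ whose string is a prefix of $Q$. The answer is either the string of $v$ followed by a remainder stored at $v$, or the longest stored prefix of the string of $v$. The latter is precomputed.

For the former, encode a pair $(v,R)$ by three fields in reading order: the number of $v$, the string $R$ padded with zeros to $W$ bits, and the bit length of $R$ in unary, padded likewise. For fixed $v$ this preserves the lexicographic order. So the pairs $(v,R')$ in which $R'$ extends $R$ form an interval, and these intervals are nested or disjoint. One 1D stabbing query, with the next at most $c-1$ characters of $Q$, finds the longest matching remainder. For suffixes we read in the opposite direction.
\end{proof}

The time bound of the next lemma is due to Shi and JaJa~\cite{SJ05}, with $O(N)$ words. We give a proof to obtain the bound in bits. It borrows from~\cite{CNRT18} the use of truncated lists backed by a slower structure. Our slower structure is Chazelle's~\cite{C86}, which has $O(N)$ pointers and coordinates and reports the $k$ rectangles containing a point in time $O(\log N+k)$.
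\begin{lemma}[2D stabbing]\label{lem:stab}
A set of $N$ axis-parallel rectangles with $u$-bit coordinates, where $\log N\le u=O(w)$, can be stored in $O(Nu)$ bits. The $k$ rectangles containing a query point are reported in time $O(t+k)$.
\end{lemma}
\begin{proof}
Using Lemma~\ref{lem:rank} we replace coordinates by ranks. We break ties so that on each axis the $2N$ endpoints are distinct integers and the query is a half-integer. We describe a structure with parameters $f\ge2$ and $M\ge1$. It relies on auxiliary structures for \emph{small sets} of at most $M$ rectangles. Let $K=\lceil\log 2N\rceil$ and $H=1+\lceil\log_f 2N\rceil$.

Cut the horizontal axis into slabs at every $M$-th endpoint. Build on these slabs a balanced tree of degree $f$ and height at most $H$. Assign each rectangle to the lowest node whose slab contains it. The rectangles of a leaf form a small set.

For an internal node $v$, consider the vertical endpoints of the rectangles assigned to its subtree. Cut the vertical axis into \emph{strips} at every $M$-th of them. For each strip $Z$ of $v$ we store:
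\begin{itemize}
\item the small set of the rectangles assigned to $v$ that have a vertical endpoint in the interior of $Z$;
\item for each child, two lists of rectangles that are assigned to $v$ and span $Z$ vertically. The first holds those that meet the left boundary of the child's slab, by decreasing right endpoint. The second holds the others that meet its right boundary, by increasing left endpoint. Only the first $K$ entries of each list are kept;
\item for each internal child, pointers to its strips that meet the interior of $Z$. There are at most two, since $Z$ has fewer than $M$ endpoints of the subtree in its interior.
\end{itemize}
There are $O(NH/M)$ strips in all, and each rectangle belongs to at most two small sets. So, apart from small sets of total size at most $2N$, we store $O(N+NHfK/M)$ numbers.

A query walks down to the leaf containing the point. The strip of the root and the child to follow are found by arithmetic, and later strips through the pointers. At each node we query the small set and scan the two lists. A rectangle assigned to $v$ is not contained in the slab of any child. Hence every rectangle of $v$ that contains the point is in the small set or in one of the two untruncated lists, and in each list such rectangles come first. If $K$ entries of one list contain the point, we discard our findings and use Chazelle's structure, which then takes time $O(k)$. The cost is thus $O(H+k)$ plus $O(H)$ queries on small sets.

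For the fast version take $f=F$ and $M=1$.

For the compact version take $f=\lceil w^{1/4}\rceil$ and $M=fHK$, so that $O(N)$ numbers are stored. Suppose first that $N=O(w^3)$. Then $H=O(1)$ and $M=O(w^{1/4}\log w)$. After its own rank reduction a small set fits in $O(1)$ words, and parallel comparisons answer its queries. So sets of $O(w^3)$ rectangles are handled in time $O(1+k)$ with $O(u)$ bits per rectangle. For general $N$ we have $M=O(w^{9/4})$, and we use the case just solved for the small sets.
\end{proof}

A \emph{split} of a pattern $P$ at position $x$ is the pair $(P[0..x),P[x..|P|))$.
\begin{lemma}\label{lem:split}
Let $r\log\sigma=\Omega(\log m)$. Given $N=O(m)$ splits, let $\A$ consist of their left parts and the empty string. With $O(Nr\log\sigma)$ bits we can support the following operations:
\begin{itemize}
\item $\mathit{left}(U)$ returns the longest element of $\A$ that is a suffix of $U$, in time $O(t+|U|(\frac1r+\frac{\log\sigma}{w}))$;
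\item $\mathit{report}(u,V)$, for $u\in\A$, returns the $k$ splits $(A,B)$ such that $A$ is a suffix of $u$ and $B$ is a prefix of $V$, in time $O(t+|V|(\frac1r+\frac{\log\sigma}{w})+k)$.
\end{itemize}
Elements of $\A$ are represented by their ranks in suffix order.
\end{lemma}
\begin{proof}
The first operation is Lemma~\ref{lem:prefix}. The elements of $\A$ having $A$ as a suffix form an interval $I(A)$ of ranks. Similarly, sort the right parts and the empty string lexicographically, and let $I'(B)$ be the interval of those having $B$ as a prefix. Store the rectangles $I(A)\times I'(B)$ by Lemma~\ref{lem:stab}. For a query, find the longest string $v$ of the second set that is a prefix of $V$, and stab with the point $(u,v)$.
\end{proof}
A \emph{split query} on $(U,V)$ means $\mathit{report}(\mathit{left}(U),V)$. It returns the splits $(A,B)$ with $A$ a suffix of $U$ and $B$ a prefix of $V$.

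\section{Multiple string matching in compact space}\label{sec:main}
\subsection{Overview}
Let
\[
\rho=\max\{1,\lfloor\tfrac1{200}\log_\sigma s\rfloor\},
\]
so that $\rho\log\sigma=\Theta(\log s)$. For Theorem~\ref{thm:main} we take $s=m\log\sigma$. Until Section~\ref{sec:analysis} we fix an integer $r\ge\rho$ and a set $S'\subseteq S$ of patterns of length at least $30r$, with total length $m'$. We assume $n\ge30r$, as otherwise none of them occurs.

We mark $O(m'/r)$ positions in the patterns, which leaves $O(r\log\sigma)$ bits for each. A query selects $O(n/r)$ positions of the text, called anchors, so that an anchor well inside an occurrence falls on a mark. We then run an automaton whose states are the marked prefixes, with one transition per anchor. Occurrences that may contain no such anchor are almost entirely periodic and are found separately.

\subsection{Marking the patterns}
Let $h\ge1$. A string is \emph{$h$-periodic} if it has a period at most $h$. An \emph{$h$-run} of a string is a fragment of length at least $3h$, with smallest period $p\le h$, that cannot be extended on either side with period $p$. By the theorem of Fine and Wilf~\cite{FW65}, a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. This has two standard consequences:
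\begin{itemize}
\item[(R1)] An $h$-periodic fragment of length at least $3h$ lies in exactly one $h$-run, and has the same smallest period as that run.
\item[(R2)] Two distinct $h$-runs share fewer than $2h$ characters. So their left ends differ by more than $h$, and so do their right ends.
\end{itemize}
In an $h$-periodic string of length at least $3h$ with smallest period $p$, the \emph{root positions} are those at which the lexicographically least rotation of the period begins. They form one residue class modulo $p$.

Let $X$ have length $5h$, and suppose that $X[h..4h)$ is not $h$-periodic. Then the strings $X[j..j+4h)$, for $0\le j<h$, are distinct: an equality at $j<j'$ would give $X[h..4h)$ the period $j'-j$. Given a total order on strings of length $4h$, let $\mu_h(X)$ be the index $j$ of the smallest. If $X[h..4h)$ is $h$-periodic, $\mu_h(X)$ is undefined.

The \emph{$h$-marks} of a pattern $P$ are the \emph{minimizers} $i+\mu_h(P[i..i+5h))$, for $0\le i\le|P|-5h$ where defined, and the two ends of every $h$-run of $P$. An \emph{$h$-link} is a pair $x\le x'$ of $h$-marks of one pattern $P$ such that $x'-x<20h$ or $P[x..x')$ is $h$-periodic.

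\begin{lemma}\label{lem:marks}
For every $h$ there is an order for which the patterns of $S'$ have $O(m'/h)$ $h$-marks and $h$-links.
\end{lemma}
\begin{proof}
Choose the order uniformly at random and let $g=\lceil h/2\rceil$. For a position $x$, consider the factors of length $4h$ starting at $x,\dots,x+g-1$. Let $E_x^+$ be the event that they exist, are distinct, and that the one at $x$ is the smallest. Define $E_x^-$ in the same way with $x-g+1,\dots,x$. If $x$ is a minimizer, one of these events holds. Each has probability at most $1/g$.

Take two such events, at positions carrying different factors $z$ and $z'$, and let $Z$ and $Z'$ be their sets of $g$ factors. If both hold and $z$ precedes $z'$, then $z\notin Z'$, $z=\min(Z\cup Z')$ and $z'=\min Z'$. This has probability at most $1/g^2$. So both events hold with probability at most $2/g^2$.

Positions that carry the same factor, and whose events of a given sign are possible, are at least $g$ apart. Only $O(1)$ of them lie within distance $20h$ of $x$. Altogether, the expected number of pairs $x\le x'$ of minimizers with $x'-x<20h$ is $O(m'/g+m'h/g^2)=O(m'/h)$. Fix an order that achieves this. Taking $x=x'$ shows that there are $O(m'/h)$ minimizers. By (R2) there are $O(m'/h)$ run ends, and $O(1)$ of them lie within distance $20h$ of any mark. This bounds the marks and the links with $x'-x<20h$.

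It remains to show that each mark $x'$ has $O(1)$ links with $x'-x\ge20h$. The fragment $P[x..x')$ then lies in the run $R$ that contains $P[x'-3h..x')$. The mark $x$ is not a minimizer, since for a minimizer $P[x..x+4h)$ contains a fragment that is not $h$-periodic. By (R2), $x$ is either the left end of $R$, or the right end of another run at distance less than $2h$ from the left end of $R$. There are at most three such positions.
\end{proof}
We fix such orders for $h=\rho$ and for $h=r$. They are not stored.

\subsection{Finding anchors in the text}
We cannot tabulate $\mu_r$, and we cannot store its value at every position of the patterns. Instead, we tabulate $\mu_\rho$ and store the value of $\mu_r$ at the $\rho$-marks only.
\begin{lemma}\label{lem:probe}
With $O(s)$ bits we can process any string $X$ of length $10r$ in time $O(1+r\frac{\log\sigma}{w})$, with one of three outcomes:
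\begin{enumerate}
\item failure, which happens only if $X$ is not a factor of a pattern of $S'$;
\item a position $i+\mu_r(X[i..i+5r))$ with $0\le i\le5r$;
\item a \emph{seed}, that is, an $r$-periodic fragment of $X$ of length $3r$, with its smallest period and a root position.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Y$ of length $5h$, let the \emph{summary} of $Y$ at scale $h$ be $\mu_h(Y)$ if this is defined. Otherwise let it be the smallest period and a root position of $Y[h..4h)$.

If $\rho>1$, we tabulate the summaries at scale $\rho$ of all $\sigma^{5\rho}\le s^{1/40}$ strings. If $\rho=1$, they are computed in constant time. Next, for every $\rho$-mark $x$ of a pattern $P\in S'$ with $x+5r\le|P|$, we store $P[x..x+5r)$ with its summary at scale $r$, by Lemma~\ref{lem:hash}. This takes $O(\frac{m'}{\rho}\log m)=O(m'\log\sigma)$ bits.

Given $X$, we obtain the summary of $X[0..5\rho)$. If it is a value of $\mu_\rho$, let $x$ be this value. If it is a period $p$, let $x\le\rho+3r$ be largest such that $X[\rho..x)$ has period $p$. If $x=\rho+3r$, we return $X[\rho..x)$ as a seed.

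In all the remaining cases $x<4r$. Moreover, wherever $X$ occurs in a pattern, $x$ falls on a $\rho$-mark: a minimizer or the right end of a $\rho$-run. We look up $X[x..x+5r)$ and fail if it is absent. Otherwise its summary gives outcome 2 or outcome 3.
\end{proof}

Cut $T$ into consecutive \emph{windows} of length $10r$, ignoring a shorter last piece, and apply Lemma~\ref{lem:probe} to each. Extend every seed to an $r$-run of $T$, unless it lies in the run found last. We call these runs \emph{discovered}. The \emph{anchors} are the positions returned by outcome 2 and both ends of every discovered run.

An anchor $a$ is \emph{deep} in an occurrence $T[b..e)$ if $b+5r\le a\le e-5r$.

\begin{lemma}\label{lem:anchors}
The discovered runs and the sorted list of anchors are computed in time $O(n(\frac1r+\frac{\log\sigma}{w}))$. They have the following properties, where $T[b..e)$ is any occurrence of a pattern $P\in S'$.
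\begin{enumerate}
\item Any interval of length $r$ contains $O(1)$ anchors. The discovered runs have total length $O(n)$.
\item If $a$ is deep in the occurrence, then $a-b$ is an $r$-mark of $P$.
\item Let $b\le\alpha$, $\beta\le e$ and $\beta-\alpha\ge20r$. If $T[\alpha..\beta)$ is $r$-periodic, or if no anchor lies strictly between $\alpha$ and $\beta$, then $T[\alpha..\beta)$ lies in a discovered run.
\end{enumerate}
\end{lemma}
\begin{proof}
A seed lying between two seeds of one run also lies in that run. So every run is extended at most once, and runs are discovered from left to right. Property 1 follows from (R2), as each window returns at most one position. The returned positions, the left ends and the right ends form three sorted lists, which we merge. This gives the time bound.

For property 2, a position returned by outcome 2 is the minimizer of a fragment inside $T[a-r..a+5r)$, which belongs to the occurrence. If $a$ is an end of a run, the occurrence contains the $3r$ adjacent characters of the run and the character that breaks the period. So $a-b$ is an end of an $r$-run of $P$.

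For property 3, some window starts after $\alpha$ and ends no later than $\beta$. It is a factor of $P$, so it does not fail. Outcome 2 would give both a fragment that is not $r$-periodic and an anchor strictly between $\alpha$ and $\beta$. So under either hypothesis the window gives a seed. Under the first hypothesis, the run of this seed contains $T[\alpha..\beta)$ by (R1). Under the second it does too, because its ends are anchors.
\end{proof}

\subsection{Simulating transitions}
The \emph{core} of a pattern $P$ is $P[5r..|P|-5r)$. It has length at least $20r$. We call $P$ \emph{regular} if its core is not $r$-periodic. By property 3, every occurrence of a regular pattern has a deep anchor.

We store by Lemma~\ref{lem:split} the splits of the regular patterns at all their $r$-marks. The resulting set $\A$ of marked prefixes is our set of states. Each $r$-link $x<x'$ of a regular pattern $P$ defines a \emph{step} $(A,Q)=(P[0..x),P[x..x'))$. Note that both $A$ and $AQ$ are states. Let $N=O(m'/r)$ bound the numbers of splits and of steps.

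For a state $u$ and a string $Q$, let $\mathit{next}(u,Q)$ be the longest string $AQ$ such that $(A,Q)$ is a step and $A$ is a suffix of $u$. If there is none, let it be the empty string.

To compute it, we number the distinct strings $Q$ of the steps by Lemma~\ref{lem:hash}. A step $(A,Q)$ is represented by the interval of the pairs (number of $Q$, rank in $I(A)$), where $I(A)$ is as in the proof of Lemma~\ref{lem:split}. These intervals are nested or disjoint. The innermost one containing (number of $Q$, $u$) gives the answer. So $\mathit{next}$ needs $O(N\log m)$ bits and time $O(t+|Q|\frac{\log\sigma}{w})$.

Let $a_1<\dots<a_q$ be the anchors, and put $a_0=0$ and $a_{q+1}=n$. Starting from the empty state $u_0$, we let $u_i$ be the longer of
\[
\mathit{left}\bigl(T[a_{i-1}-5r..a_i)\bigr)\qquad\text{and}\qquad
\mathit{next}\bigl(u_{i-1},T[a_{i-1}..a_i)\bigr).
\]
\begin{lemma}\label{lem:state}
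The state $u_i$ is a suffix of $T[0..a_i)$. If $a_i$ is deep in an occurrence $T[b..e)$ of a regular pattern, then $T[b..a_i)$ is a suffix of $u_i$.
\end{lemma}
\begin{proof}
By induction, both candidates are suffixes of $T[0..a_i)$. For the second claim it therefore suffices to show that one candidate has length at least $a_i-b$. By property 2, $T[b..a_i)$ is a state.

If $a_i$ is the first deep anchor, then $a_{i-1}-5r<b$, and the first candidate is long enough. Otherwise $a_{i-1}$ is deep too, and both anchors fall on marks. By property 3, either $a_i-a_{i-1}<20r$ or $T[a_{i-1}..a_i)$ is $r$-periodic. Thus $(T[b..a_{i-1}),T[a_{i-1}..a_i))$ is a step. By induction its left part is a suffix of $u_{i-1}$, so the second candidate is long enough.
\end{proof}

\subsection{Identifying matching occurrences}
\paragraph{Regular patterns.}
At each anchor $a_i$ we call
\[
\mathit{report}\bigl(u_i,T[a_i..a_{i+1}+5r)\bigr).
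\]
By Lemma~\ref{lem:state}, every returned split gives a true occurrence $T[b..e)$. We output it only if $a_i$ is its last deep anchor, that is, if $b+5r\le a_i\le e-5r<a_{i+1}$.

Every occurrence of a regular pattern has a last deep anchor $a_i$. It is returned there, since $a_i$ falls on a mark, $T[b..a_i)$ is a suffix of $u_i$, and $e<a_{i+1}+5r$. So it is output exactly once.

The discarded answers are few. An occurrence is returned at most once per anchor, and only if $a_i\le e\le a_{i+1}+5r$. Then $a_i$ lies in $[e-5r,e]$ or is the last anchor before $e-5r$. By property 1 this happens for $O(1)$ values of $i$.

\paragraph{The other patterns.}
If $P$ is not regular, let $P[x..z)$ be the $r$-run containing its core. Thus $x\le5r$ and $z\ge|P|-5r$. By property 3, the core of every occurrence $T[b..e)$ of $P$ lies in a discovered run $T[\alpha..\beta)$.

We distinguish three kinds of patterns. For each kind we build an instance of Lemma~\ref{lem:split} with one split per pattern, and query it for every discovered run $T[\alpha..\beta)$. Every answer to these queries is a true occurrence.
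\begin{enumerate}
\item If $x>0$, we split $P$ at $x$. For the run containing the core of an occurrence, we have $\alpha=b+x$ and $\beta\ge e-5r$. So the split query on $(T[\alpha-5r..\alpha),T[\alpha..\beta+5r))$ finds the occurrence. No other run finds it, as left ends are distinct.
\item If $x=0$ and $z<|P|$, we split $P$ at $z$. Now $\alpha\le b$ and $\beta=b+z$. The split query on $(T[\alpha..\beta),T[\beta..\beta+5r))$ finds the occurrence. No other run finds it, as right ends are distinct.
\item If $x=0$ and $z=|P|$, we split $P$ at its first root position. Each occurrence lies in exactly one run. Let this run have period $p$ and root positions $z_0<z_1<\cdots$, which are known from its seed. The split of the occurrence falls on some $z_j$. If $j\ge1$, shifting the occurrence to the left by $(j-1)p$ keeps it inside the run and puts its split on $z_1$.

We therefore make split queries on $(T[\alpha..z_j),T[z_j..\beta))$ for $j=0$ and $j=1$, and output the answers. For each answer with $j=1$ we also output its right shifts by $p,2p,\dots$, as long as they stay in the run. Each occurrence is output once, in constant time.
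\end{enumerate}

\subsection{Analysis}\label{sec:analysis}
\begin{lemma}\label{lem:class}
Let $r\ge\rho$, and let $S'\subseteq S$ consist of patterns of length at least $30r$, with total length $m'$. With $O(s)$ bits, their occurrences are found in time $O(n(\frac tr+\frac{\log\sigma}{w})+\occ)$, where $t$ refers to $N=O(m'/r)$ items. The fast version needs $NFw^{O(1)}$ additional bits.
\end{lemma}
\begin{proof}
Correctness was shown above. Since $r\log\sigma=\Omega(\log m)$, the splits and steps take $O(Nr\log\sigma)=O(m'\log\sigma)$ bits. Lemma~\ref{lem:probe} takes $O(s)$ bits.

A query makes $O(1)$ operations for each of the $O(n/r)$ anchors and runs. By property 1, the strings passed to these operations have total length $O(n)$. The operations return $O(\occ)$ answers in all. The time bound follows from Lemmas~\ref{lem:split} and~\ref{lem:anchors} and the cost of $\mathit{next}$.
\end{proof}

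\begin{proof}[Proof of Theorem~\ref{thm:main}]
We divide $S$ into three classes and match each nonempty class separately.

\emph{Short patterns} have length less than $30\rho$. They exist only if $y<30\rho$. If $\rho>1$, we tabulate every string of length at most $60\rho$, with the list of the occurrences of short patterns that start in its first $30\rho$ positions. The table has $O(s^{0.3}\log^3s)=O(s)$ bits, and we consult it at every multiple of $30\rho$ in the text. If $\rho=1$, then $\log m=O(\log\sigma)$. We then store the short patterns by Lemma~\ref{lem:hash} and try every position and every length below $30$. In both cases the time is $O(n/\rho+\occ)$, and $\rho=\Omega(y+\log_\sigma s)$.

\emph{Long patterns} have length at least $30w^2$. We apply Lemma~\ref{lem:class} with $r=w^2$. Since $t=O(w)$, the time is $O(n\frac{\log\sigma}{w}+\occ)$.

\emph{Medium patterns} are the others. We apply Lemma~\ref{lem:class} with $r=\max\{\rho,\lfloor y/30\rfloor\}=\Omega(y+\log_\sigma s)$. Their total length is below $30dw^2$, so $N=O(dw^2)$.

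With $t$ denoting the search cost of the medium class, the total time is
\begin{equation}\label{eq:total}
O\Bigl(n\Bigl(\frac{t}{y+\log_\sigma s}+\frac{\log\sigma}{w}\Bigr)+\occ\Bigr).
\end{equation}
In the compact version $t=O(1+\log_w d)$. Taking $s=m\log\sigma$ gives the theorem.
\end{proof}

\section{Using more space}
\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Let $\Lambda=\log(ws/d)$. We show that $t=O(1+\log d/\Lambda)$ can be achieved in~\eqref{eq:total}.

The fast version for the medium class needs $O(dFw^{c_0})$ additional bits, for some constant $c_0\ge1$. If $s/d\le w^{2c_0}$, then $\Lambda=\Theta(\log w)$ and the compact version suffices. Otherwise we use the fast version with $F=\lfloor\sqrt{s/d}\rfloor$. It fits in $O(s)$ bits, and $\log F=\Theta(\Lambda)$. As $w=\Theta(\log s)$ and $\log s\le\Lambda+\log d$, we get $t=O(1+\log d/\Lambda)$.

Now $1/\log_\sigma s=O(\frac{\log\sigma}{w})$ and $s\ge d$. Hence~\eqref{eq:total} is
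\[
O\Bigl(n\Bigl(\frac{\log d}{(y+\log_\sigma d)\Lambda}+\frac{\log\sigma}{w}\Bigr)+\occ\Bigr).
\]
If the first fraction exceeds $1$, we use instead the encoding of~\cite{B10}, which has $O(m\log\sigma)$ bits and query time $O(n+\occ)$.
\end{proof}

\section{The lower bound}
We now prove Theorem~\ref{thm:lower}. Constants may depend on $\epsilon$. We take $C\ge16/\epsilon$ sufficiently large. Since $2^w\ge w^C$, the word length is then large too.

\subsection{The hard instances}
Let $\Lambda=\log(ws/d)$ and
\[
B=\bigl\lfloor\min\{(ws/d)^4,\ d^{\epsilon/4}\}\bigr\rfloor\ge w^4 .
\]
Let $D$ be the largest integer with $B^{D+1}\le d$, and put $N=B^{D-1}$ and $L=DN$. Then $3\le D\le w$ and
\[
D\log B=\Theta(\log d),\qquad D=O(1+\log d/\Lambda),\qquad d/B^3<N\le L\le d .
\]
Write $[B]=\{0,\dots,B-1\}$. An \emph{edge} is a pair $(i,z)$ with $1\le i\le D$ and $z\in[B]^D$. There are $LB$ edges. They fall into $L$ \emph{groups} of $B$ edges, which differ only in the last digit of $z$. A \emph{path} is a string $x_1\cdots x_{2D-1}$ over $[B]$. It \emph{uses} the $D$ edges $(i,x_i\cdots x_{i+D-1})$.

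\paragraph{Encoding.}
Consider a pair $(j,x)$ with $1\le j<2D$ and $x\in[B]$. Write it with $q=\lceil\log_\sigma(2DB)\rceil$ characters $c_1,\dots,c_q$. Its codeword is $110c_10c_20\cdots c_q0$, padded with zeros to length $\kappa=\max\{2q+3,\lceil y/D\rceil\}$.

The edge $(i,z_1\cdots z_D)$ becomes the pattern formed by the codewords of $(i,z_1),\dots,(i+D-1,z_D)$. A path becomes the string formed by the codewords of $(1,x_1),\dots,(2D-1,x_{2D-1})$. The factor $11$ appears only at the start of a codeword. So the pattern of an edge occurs in a concatenation of encoded paths, padded with zeros, if and only if one of those paths uses the edge.

Patterns have length $D\kappa\ge y$. Since $2D\le B$, we also have
\begin{equation}\label{eq:unit}
D\kappa=O(y+D+\log_\sigma d)=O(y+\log_\sigma d+\log d/\Lambda).
\end{equation}
The first of these bounds is $O(y+\log d)=O(yw)$. There are $DB^D\le d/w^3$ edges, so every set $V$ of edges gives an admissible dictionary. A text of length $n$ holds $k=\lfloor n/((2D-1)\kappa)\rfloor$ paths. The bounds on $n$ give $1\le k\le d^{1-\epsilon}\le N$.

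\paragraph{Routings.}
Choose a permutation $\pi_{i,v}$ of $[B]$ for each $1\le i\le D$ and each $v\in[B]^{D-2}$. Extend each of the $N$ strings $x_1\cdots x_{D-1}$ to a path by the rule
\[
x_{i+D-1}=\pi_{i,\,x_{i+1}\cdots x_{i+D-2}}(x_i)\qquad(1\le i\le D).
\]
We call the resulting set of $N$ paths a \emph{routing}. For each $i$, the map from $x_i\cdots x_{i+D-2}$ to $x_{i+1}\cdots x_{i+D-1}$ is a bijection. So a routing uses exactly one edge of each group, and these $L$ edges determine the permutations. The set $\R$ of routings therefore has size
\[
|\R|=(B!)^{DB^{D-2}}\ge(B/e)^L .
\]
We write the paths of a routing, in a fixed order, into $\lceil N/k\rceil\le2N/k$ texts of length $n$.

\subsection{Counting certificates}
Call $(R,V)$ a \emph{free pair} if the routing $R$ uses no edge of the set $V$. There are $|\R|\,2^{LB-L}$ free pairs. For each of them, the texts of $R$ contain no pattern of $V$.

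Suppose that every query with no occurrence reads at most $\tau$ words in expectation. We will show that
\begin{equation}\label{eq:goal}
\tau=\Omega(k\log d/\Lambda).
\end{equation}
Fix the random choices so that, on average over the free pairs, the texts of $R$ together cause at most $2N\tau/k$ reads. By Markov's inequality, at least half of the free pairs cause at most $Q=\lfloor4N\tau/k\rfloor$ reads. If $Q\ge L$, then $\tau\ge kD/4$, which gives~\eqref{eq:goal} because $\log B\le4\Lambda$. So assume $Q<L\le s$.

A \emph{certificate} $\gamma$ is a set of $Q$ addresses together with their contents. Let $\R_\gamma$ be the set of routings for which the queries on all the texts, when answered from $\gamma$, read only these addresses and find no occurrence. We say that $\gamma$ \emph{covers} a free pair $(R,V)$ if $R\in\R_\gamma$ and the memory built for $V$ agrees with $\gamma$. At least half of the free pairs are covered.

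Let $G_\gamma$ be the set of edges used by the routings of $\R_\gamma$. The data structure never errs, so every $V$ whose memory agrees with $\gamma$ is disjoint from $G_\gamma$. We consider two kinds of certificates.

\paragraph{Certificates with $|G_\gamma|\ge L\sqrt B$.}
Such a certificate covers at most $|\R|\,2^{LB-L\sqrt B}$ pairs, which is a fraction $2^{-(\sqrt B-1)L}$ of the free pairs. There are at most $s^Q2^{wQ}\le2^{2wL}$ certificates. As $\sqrt B\ge w^2\ge2w+3$, those of this kind together cover at most a quarter of the free pairs.

\paragraph{Certificates with $|G_\gamma|<L\sqrt B$.}
A routing of $\R_\gamma$ is determined by one edge of $G_\gamma$ in each of the $L$ groups. By the inequality of arithmetic and geometric means, $|\R_\gamma|\le B^{L/2}$. A set of addresses and a set $V$ determine the certificate. So certificates of this kind together cover at most $\binom sQ2^{LB}B^{L/2}$ pairs. This is a fraction at most $\binom sQ(2e/\sqrt B)^L$ of the free pairs.

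\medskip
The last fraction must be at least $1/4$. Since $B$ is large, it follows that $Q\ge1$ and
\[
Q\log\frac{es}{Q}\ \ge\ \log\binom sQ\ \ge\ \frac L4\log B .
\]
Put $\theta=Q/L<1$. We have $\theta\log(1/\theta)\le1$ and $\log(es/L)\le\log(esB^3/d)=O(\Lambda)$. Hence $\theta=\Omega(\log B/\Lambda)$, and
\[
Q=\Omega(ND\log B/\Lambda)=\Omega(N\log d/\Lambda).
\]
As $Q\le4N\tau/k$, this proves~\eqref{eq:goal}. Finally, by~\eqref{eq:unit},
\[
\tau=\Omega\Bigl(n\cdot\frac{\log d/\Lambda}{y+\log_\sigma d+\log d/\Lambda}\Bigr)=\Omega(n\Phi),
\]
which proves Theorem~\ref{thm:lower}.\qed

\subsection{Consequences}
We can now prove Corollary~\ref{cor:tight}. The hard dictionaries have total length at most $dy\le m$, so Theorem~\ref{thm:lower} applies for every $m$.

In the first case, the upper bound is Theorem~\ref{thm:trade}. If $d\ge w^C$, Theorem~\ref{thm:lower} matches it. If $d<w^C$, then $\log(ws/d)=\Omega(w)$, so $\Phi=O(\frac{\log\sigma}{w})$ and the upper bound is the cost of reading the text and writing the answer.

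In the second case, $\log(ws/d)=\Theta(\log w)$, $\log m=\Theta(\log d)$ and $\log_w d\ge1$. The better of Theorem~\ref{thm:main} and the encoding of~\cite{B10} then has query time $O(n(\Phi+\frac{\log\sigma}{w})+\occ)$, and Theorem~\ref{thm:lower} matches it.

\section{Conclusion}
We have shown that the AC automaton can be accelerated within space proportional to the size of the patterns. For near-linear space, the cost of advancing over $y+\log_\sigma m$ characters is governed by $\log_w d$ rather than by $\log d+\log y+\log\log m$. Our bounds do not meet everywhere, and two problems remain open:
\begin{itemize}
\item When $w$ is much larger than $\log s$, we do not determine the optimal time if $d<w^C$, or if $s/d$ is superpolynomial in $w$.
\item Theorem~\ref{thm:lower} concerns zero-error algorithms and texts shorter than the dictionary. For longer texts, offline algorithms with large working memory can be faster (see~\cite{KK25}). Does the lower bound extend to bounded error, or to long texts when the working memory of the query is small?
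\end{itemize}

\end{document}
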